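\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\half}{\tfrac{1}{2}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of Khan's mean value theorem]{A short proof of Khan's mean value theorem for $GL(3)\times GL(2)$ and $GL(2)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a Hecke-Maass cusp form for $SL_3(\mathbb{Z})$. Khan evaluated the mean of $L(\half,g\times f)L(\half,f)$ over the newforms $f$ of prime level $q$ and sufficiently large fixed weight $k$. We give a short proof by integrating one Poincar\'e series along the imaginary axis. It works for all even $k\ge 6$ and gives the error term $O(q^{-1/4+\epsilon})$.
\end{abstract}

\maketitle

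\section{Introduction}

The usual way to show that two $L$-functions in a family are simultaneously non-zero at the central point is to evaluate the mean of their product. In higher rank this tends to require a long chain of summation formulae. The purpose of this paper is to show that for one such product, of total degree $8$, most of the chain can be dispensed with.

Let $g$ be a fixed Hecke-Maass cusp form for $SL_3(\mathbb{Z})$ with dual $\tilde g$, and write $H_k^{\star}(N)$ for the set of normalized holomorphic newforms of even weight $k$, level $N$ and trivial nebentypus. Li \cite{li} evaluated the mean of $L(\half,g\times f)L(\half,f)$ over Hecke-Maass forms $f$ for $SL_2(\mathbb{Z})$. Khan \cite[Theorem 1.1]{khan} did so over $f\in H_k^{\star}(q)$, for $q$ prime and $k$ sufficiently large in terms of $\epsilon$, with the error term
\begin{align}
\label{khanerror} O\big(q^{\frac{2\theta_1-1}{2}+\epsilon}+q^{\frac{2\theta_2-1}{4}+\epsilon}+q^{-\frac18+\epsilon}\big).
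\end{align}
Here $\theta_1$ and $\theta_2$ are exponents towards the Ramanujan conjecture for $g$ at the finite and infinite places. We prove Khan's theorem in the following form.

\begin{theorem}\label{main}
Let $k\ge 6$ be even, $q$ prime and $\epsilon>0$. With the gamma factors $G_1$ and $\widetilde G_1$ of section \ref{autback}, we have
\begin{multline}
\label{mainline} \frac{12}{q(k-1)}\sum_{f\in H_k^{\star}(q)} \frac{L(\half, g\times f) L(\half, f)}{\zeta(2)^{-1}L(1,\mathrm{sym}^2 f)} \\
= \frac{L(1,g)L(1,\tilde{g})}{\zeta(2)}\Big(1+\frac{\widetilde{G}_1(\half)}{G_1(\half)}\Big) + O_{g,k,\epsilon}\big(q^{-\frac14+\epsilon}\big).
\end{multline}
\end{theorem}

\noindent This contains the original statement, since the error is smaller than the last term of (\ref{khanerror}) and the range of $k$ does not depend on $\epsilon$.

The proof in \cite{khan} starts from two approximate functional equations and the Petersson formula for newforms. These lead to two off-diagonal sums, each of which is split into two ranges. Their estimation takes three applications of Voronoi summation, together with reciprocity, the large sieve, stationary phase and Poisson summation. The proof below has one off-diagonal term, which is bounded absolutely. The Voronoi formula and Weil's estimate are used once, to obtain the standard bound for an additive twist at the edge of the critical strip. There are no Bessel functions, truncations or partitions of unity, and no non-trivial bound towards the Ramanujan conjecture for $g$ is needed.

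The same mean value has since been studied through spectral reciprocity. Blomer and Khan \cite{bk} proved an exact identity for it, covering both holomorphic and Maass forms, by the sequence Kuznetsov, Voronoi, reciprocity, Voronoi, Kuznetsov, followed by analytic continuation in two variables. Nunes \cite{nunes} gave an adelic treatment for forms that are spherical at infinity, which excludes our family; see \cite{jn} for higher rank. These methods require more machinery and give more in return. For instance, the error term for the family of Nunes is $O(q^{-1/2+7/64+\epsilon})$. Our aim is a short proof and not the best exponent.

The application to non-vanishing is deduced as in \cite{khan}, and now includes small weights.

\begin{corollary}
Let $k\ge 6$ be even. If $g$ is not self-dual, assume also that $k$ is sufficiently large in terms of $g$. Then for every prime $q>q_0(g,k)$, some $f\in H_k^{\star}(q)$ satisfies $L(\half,g\times f)L(\half,f)\neq 0$.
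\end{corollary}
\begin{proof}
We have $L(1,g)L(1,\tilde g)\ne 0$ by \cite{js}. The ratio $\widetilde G_1(\half)/G_1(\half)$ is $1$ for self-dual $g$. In general it tends to $1$ as $k\to\infty$ by Stirling's formula, because the parameters $\alpha_j$ in (\ref{gamma}) sum to zero.
\end{proof}

{\it Notation.} We write $e(z)=e^{2\pi i z}$. Implied constants depend at most on $g$, $k$ and $\epsilon$. We fix $0<\epsilon<\frac1{10}$ once and for all, and put
\begin{align}
\kappa=\tfrac k2\ge 3, \qquad \lambda=\tfrac32+4\epsilon.
\end{align}
It is enough to prove (\ref{mainline}) with $6\epsilon$ in place of $\epsilon$.

\subsection{Sketch}

In this outline we ignore $\epsilon$ and the oldforms. Let $\omega_f$ be the Petersson weight. The cusp form $\sum_f\omega_f L(s,g\times f)f$ is the Poincar\'e series of a function $\Theta$ built from the Fourier coefficients of $g$. Integrating it along the imaginary axis replaces $f$ by $L(\half,f)$, and the identity coset produces the main term.

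A matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(q)$ with $c>0$ maps the imaginary axis to the semicircle joining $b/d$ to $a/c$. The Petersson formula comes from expanding about the endpoint $a/c$, whose denominator is a multiple of $q$. We expand about $b/d$ instead. The $L$-series of $g$ twisted by $e(nb/d)$ is $\ll |d|^{3/2}$ at the left edge of the critical strip. For $\Re(s)=2$, this bounds the contribution of the matrix by $|d|^{3/2}(c|d|)^{-5/2}$. The sum over $c$ and $d$ is then $q^{-5/2}$. Passing from $\Re(s)=2$ to $s=\half$ by the approximate functional equation costs $q^{9/4}$, which leaves $q^{-1/4}$.

Several of these ideas come from earlier work. The passage from $a/c$ to $b/d$ is a geometric form of the additive reciprocity used by Li \cite{li} and Khan \cite{khan}. In terms of summation formulae, the order of our steps corresponds to that of K\i ral and Young \cite{ky}, who dualize a $GL(1)$ variable, apply reciprocity and then dualize a $GL(3)$ variable. Integrating a classical Poincar\'e series along the imaginary axis is equivalent to computing a Fourier coefficient of Kohnen's kernel \cite{kohnen,schwag}, and so to the exact formula for the twisted first moment \cite{bf}. An exact formula for one factor is combined with an approximate functional equation for the other in \cite{bbfr}, and Kwan \cite{kwan} treats $GL(3)\times GL(2)$ moments by periods of Poincar\'e series. From \cite{bk} we take the practice of working with complete Dirichlet series in their region of absolute convergence. What we add is the observation that a pointwise bound for $\Theta$ near $b/d$ (Lemma \ref{pointwise}) disposes of the whole off-diagonal.

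\subsection{Automorphic forms and $L$-functions}\label{autback}

The general references for this section are \cite{iwaniec} and \cite[Chapters 6 and 12]{gold}. Let $S_k(q)$ be the space of cusp forms of weight $k$ for $\Gamma_0(q)$. For $f\in S_k(q)$ we write $f(z)=\sum_{n\ge1} a_f(n)n^{\kappa-1/2}e(nz)$ and $L(s,f)=\sum_{n\ge 1}a_f(n)n^{-s}$. Hecke's integral at the central point reads
\begin{align}
\label{heckeint} L(\half,f)=\frac{(2\pi)^{\kappa}}{\Gamma(\kappa)}\int_0^\infty f(iy)\,y^{\kappa}\,\frac{dy}{y}.
\end{align}
The coefficients $a_f(n)$ of a newform are real, and by Deligne's theorem they are bounded by the number of divisors of $n$. The root number of $f\in H_k^{\star}(q)$ is $\eta_f=-i^kq^{1/2}a_f(q)=\pm1$, and the functional equation gives
\begin{align}
\label{sign} \eta_fL(\half,f)=L(\half,f).
\end{align}

Let $A(r,n)$ be the Fourier coefficients of $g$, with $A(1,1)=1$. Those of $\tilde g$ are $A(n,r)=\overline{A(r,n)}$. As in \cite{khan}, we put $L(s,g)=\sum_{n\ge1} A(n,1)n^{-s}$. This function is entire and grows polynomially in vertical strips. If $g$ has type $(\nu_1,\nu_2)$, its archimedean parameters are
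\[
\alpha_1=\nu_1+2\nu_2-1,\qquad \alpha_2=\nu_1-\nu_2,\qquad \alpha_3=1-2\nu_1-\nu_2.
\]
They sum to zero and satisfy $|\Re(\alpha_j)|\le\half$. The parameters of $\tilde g$ are their negatives. We have
\begin{align}
\label{rs} \sum_{r,n\ge1}\frac{|A(r,n)|^2}{(r^2n)^{1+\epsilon}}<\infty,\qquad \sum_{r,n\ge1}\frac{|A(r,n)|}{(rn)^{1+\epsilon}}<\infty.
\end{align}
The first statement is the Rankin-Selberg bound. The second follows from it by the Cauchy-Schwarz inequality and the Hecke relation
\begin{align}
\label{hecke3} A(r,n)=\sum_{l\mid (r,n)}\mu(l)A(r/l,1)A(1,n/l).
\end{align}
The same relation gives Bump's identity
\begin{align}
\label{bump} \sum_{r,n\ge1}\frac{A(r,n)}{r^{s_1}n^{s_2}}=\frac{L(s_1,g)L(s_2,\tilde g)}{\zeta(s_1+s_2)}\qquad (\Re(s_1),\Re(s_2)>1).
\end{align}

For any $f\in S_k(q)$ and $\Re(s)>1$, define
\begin{align}
\label{rsdef} L(s,g\times f)=\sum_{\substack{r,n\ge1\\(r,q)=1}}\frac{A(r,n)a_f(n)}{(r^2n)^s}.
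\end{align}
Let
\begin{align}
\label{gamma} G_1(s)=\pi^{-3s}\prod_{j=1}^3\Gamma\Big(\frac{s+\frac{k-1}{2}+\alpha_j}{2}\Big)\Gamma\Big(\frac{s+\frac{k+1}{2}+\alpha_j}{2}\Big),
\end{align}
and let $\widetilde G_1(s)$ be the same product with $-\alpha_j$ in place of $\alpha_j$. Both are holomorphic and non-zero for $\Re(s)>0$, and decay exponentially in vertical strips. When $f\in H_k^{\star}(q)$, the series (\ref{rsdef}) is the Rankin-Selberg $L$-function \cite{jpss}. It is then entire, grows polynomially in vertical strips, and satisfies
\begin{align}
\label{funct} q^{\frac{3s}{2}}G_1(s)L(s,g\times f)=\eta_f\, q^{\frac{3(1-s)}{2}}\widetilde G_1(1-s)L(1-s,\tilde g\times f),
\end{align}
both sides being entire. The sign is $\eta_f^3=\eta_f$ because $g$ is unramified at every place.

The series (\ref{rsdef}) is displayed in \cite{khan} without the condition $(r,q)=1$. By (\ref{hecke3}) and multiplicativity, dropping the condition multiplies the central value for a newform by
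\[
\big(1-a_f(q)q^{-3/2}\big)\sum_{j\ge0}A(q^j,1)q^{-j}=1+O(q^{-1/2+\epsilon}).
\]
This factor is the same for all $f$ with $\eta_f=1$, and only those contribute to (\ref{mainline}). So Theorem \ref{main} holds with either convention.

Because of (\ref{sign}), the root number disappears from the product of the two central values.

\begin{lemma}\label{afe}{\bf Approximate functional equation.} For $f\in S_k(q)$, let
\begin{align}
\label{idef} I(g,f)=\frac{1}{2\pi i}\int_{(\lambda)}q^{\frac{3u}{2}}G_1(\half+u)L(\half+u,g\times f)\,\frac{du}{u},
\end{align}
and define $I(\tilde g,f)$ in the same way with $\tilde g$ and $\widetilde G_1$. If $f\in H_k^{\star}(q)$, then
\begin{align}
G_1(\half)L(\half,g\times f)L(\half,f)=\big(I(g,f)+I(\tilde g,f)\big)L(\half,f).
\end{align}
\end{lemma}
\begin{proof}
Shift the contour in (\ref{idef}) to $\Re(u)=-\lambda$, apply (\ref{funct}) and replace $u$ by $-u$. This gives $G_1(\half)L(\half,g\times f)=I(g,f)+\eta_fI(\tilde g,f)$. Now multiply by $L(\half,f)$ and use (\ref{sign}).
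\end{proof}

\subsection{Poincar\'e series}

Put
\[
\langle f_1,f_2\rangle=\int_{\Gamma_0(q)\backslash\mathbb{H}}f_1(z)\overline{f_2(z)}\,y^{k-2}\,dx\,dy,\qquad \omega_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}\langle f,f\rangle}.
\]
For $f\in H_k^{\star}(q)$, this is the weight in (\ref{mainline}): by \cite[Lemma 2.5]{ils},
\begin{align}
\label{weight} \omega_f=\frac{12\,\zeta(2)}{q(k-1)L(1,\mathrm{sym}^2f)}.
\end{align}
Let $\Gamma_\infty=\{\pm\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right):m\in\mathbb{Z}\}$, and write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. If $\mathcal{B}$ is an orthogonal basis of $S_k(q)$ with real Fourier coefficients, then the $n$-th Poincar\'e series has the expansion \cite[Chapter 3]{iwaniec}
\begin{align}
\label{poincare} \sum_{f\in\mathcal{B}}\omega_fa_f(n)f(z)=n^{\kappa-\frac12}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(q)}\frac{e(n\gamma z)}{(cz+d)^k}.
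\end{align}
Such a basis must include oldforms, but these can be estimated trivially.

\begin{lemma}\label{old}
The set $H_k^{\star}(q)$ extends to an orthogonal basis $\mathcal{B}$ of $S_k(q)$ with real Fourier coefficients, such that
\begin{align}
\sum_{f\in\mathcal{B}\setminus H_k^{\star}(q)}\omega_fL(\half,f)I(g,f)\ll q^{-\frac14+2\epsilon}.
\end{align}
\end{lemma}
\begin{proof}
The space of oldforms is the orthogonal sum, over the $O(1)$ forms $h\in H_k^{\star}(1)$, of the planes spanned by $h$ and $h_q(z)=q^{\kappa}h(qz)$. If $C_h$ is the square of the norm of $h$ at level $1$, then by \cite[Lemma 2.4]{ils},
\[
\langle h,h\rangle=\langle h_q,h_q\rangle=(q+1)C_h,\qquad \langle h,h_q\rangle=q^{1/2}a_h(q)C_h.
\]
So we may complete the basis with the forms $f=h\pm h_q$. They satisfy $\langle f,f\rangle\ge 2(q^{1/2}-1)^2C_h$, whence $\omega_f\ll q^{-1}$.

We have $a_f(n)=a_h(n)\pm q^{1/2}a_h(n/q)$, where the last term is absent if $q\nmid n$. It follows that $|L(\half,f)|\le 2|L(\half,h)|\ll 1$ and $\sum_{n\ge 1}|a_f(n)|^2n^{-1-\epsilon}\ll1$. By (\ref{rs}) and the Cauchy-Schwarz inequality, $L(s,g\times f)\ll 1$ for $\Re(s)\ge 1+\epsilon$. Shifting the contour in (\ref{idef}) to $\Re(u)=\half+\epsilon$ gives $I(g,f)\ll q^{3/4+2\epsilon}$.
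\end{proof}

\subsection{Summation formula}

For $r,d\ge1$, $(b,d)=1$ and $\Re(w)>1$, let
\[
D_r\Big(w,\frac bd\Big)=\sum_{n\ge1}\frac{A(r,n)}{n^w}\,e\Big(\frac{nb}{d}\Big).
\]
We use the $GL(3)$ Voronoi formula of Miller and Schmid \cite{ms} as a functional equation; for this form see \cite[Theorem 1.1]{kz} and \cite{bk}. The function $D_r(w,b/d)$ is entire and grows polynomially in vertical strips. For $\Re(w)<0$ it is given by
\begin{align}
\label{voronoi} D_r\Big(w,\frac bd\Big)=\frac d2\sum_{\pm}\big(H_0(w)\mp iH_1(w)\big)\sum_{\substack{n\ge1\\ l\mid dr}}\frac{A(n,l)}{nl}\,S\Big(r\overline{b},\pm n;\frac{dr}{l}\Big)\Big(\frac{nl^2}{d^3r}\Big)^{w},
\end{align}
where $b\overline b\equiv1\bmod d$, $S(m,n;c)$ is the Kloosterman sum, and
\[
H_\delta(w)=\pi^{3w-\frac32}\prod_{j=1}^3\Gamma\Big(\frac{\delta+1-w-\alpha_j}{2}\Big)\Gamma\Big(\frac{\delta+w+\alpha_j}{2}\Big)^{-1}.
\]
We need only the following standard consequence.

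\begin{lemma}\label{twist}
For $\Re(w)=-\epsilon$, we have $D_r(w,b/d)\ll r^2d^{\lambda}(1+|w|)^{\lambda}$.
\end{lemma}
\begin{proof}
On this line $H_\delta(w)$ has no poles, and it is $\ll(1+|w|)^{3/2+3\epsilon}$ by Stirling's formula. Weil's estimate states that $S(m,n;c)\ll(m,n,c)^{1/2}c^{1/2+\epsilon}$. Since $(r\overline b,dr)=r$, the Kloosterman sums in (\ref{voronoi}) are $\ll r^{1/2}(dr)^{1/2+\epsilon}$. By (\ref{rs}), the right hand side of (\ref{voronoi}) is therefore
\[
\ll d\,(1+|w|)^{\lambda}\,r^{\frac12}(dr)^{\frac12+\epsilon}(d^3r)^{\epsilon}\sum_{n,l\ge1}\frac{|A(n,l)|}{(nl)^{1+\epsilon}}\ll r^2d^{\lambda}(1+|w|)^{\lambda}. \qedhere
\]
\end{proof}

\section{Arithmetic side}

By Lemma \ref{afe} and (\ref{weight}), the left hand side of (\ref{mainline}) equals
\[
\frac{\mathcal{M}(g)+\mathcal{M}(\tilde g)}{G_1(\half)},\qquad\text{where}\quad \mathcal{M}(g)=\sum_{f\in H_k^{\star}(q)}\omega_fL(\half,f)I(g,f).
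\]
Theorem \ref{main} thus follows from the formula
\begin{align}
\label{goal} \mathcal{M}(g)=G_1(\half)\frac{L(1,g)L(1,\tilde g)}{\zeta(2)}+O(q^{-\frac14+6\epsilon}),
\end{align}
applied to both $g$ and $\tilde g$. In this section we split $\mathcal{M}(g)$ into a diagonal and an off-diagonal part.

For the rest of the paper, $s$ lies on the line $\Re(s)=\half+\lambda=2+4\epsilon$. For $\Im z>0$, define
\begin{align}
\label{theta} \Theta(z)=\sum_{\substack{r,n\ge1\\(r,q)=1}}\frac{A(r,n)}{(r^2n)^s}\,n^{\kappa-\frac12}e(nz).
\end{align}
Multiplying (\ref{poincare}) by $A(r,n)(r^2n)^{-s}$ and summing, with the basis of Lemma \ref{old}, we get
\begin{align}
\label{kernel} \sum_{f\in\mathcal{B}}\omega_fL(s,g\times f)f(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(q)}\frac{\Theta(\gamma z)}{(cz+d)^k}.
\end{align}
To justify the rearrangement, note that $n^{\kappa-5/2}|e(nz)|\ll n^{-5/4}(\Im z)^{5/4-\kappa}$. By (\ref{rs}), the absolute values of the terms in (\ref{theta}) have sum $\ll(\Im z)^{5/4-\kappa}$. For fixed $z$, the whole series in (\ref{kernel}) is therefore dominated by a multiple of $\sum_\gamma|cz+d|^{-5/2}<\infty$.

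The cosets other than the identity correspond to the coprime pairs $(c,d)$ with $c>0$ and $q\mid c$. Applying (\ref{heckeint}) to (\ref{kernel}) gives
\begin{align}
\sum_{f\in\mathcal{B}}\omega_fL(s,g\times f)L(\half,f)=\mathcal{D}(s)+\mathcal{E}(s),
\end{align}
where
\begin{align}
\label{ddef} \mathcal{D}(s)&=\frac{(2\pi)^{\kappa}}{\Gamma(\kappa)}\int_0^\infty\Theta(iy)\,y^{\kappa}\,\frac{dy}{y}=\sum_{\substack{r,n\ge1\\(r,q)=1}}\frac{A(r,n)}{r^{2s}n^{s+\frac12}},\\
\label{edef} \mathcal{E}(s)&=\frac{(2\pi)^{\kappa}}{\Gamma(\kappa)}\int_0^\infty\sum_{\substack{c>0\\ q\mid c}}\ \sum_{\substack{d\in\mathbb{Z}\\(c,d)=1}}\frac{\Theta(\gamma(iy))}{(ciy+d)^k}\,y^{\kappa}\,\frac{dy}{y}.
\end{align}
By (\ref{idef}) and Lemma \ref{old}, we conclude that
\begin{align}
\label{split} \mathcal{M}(g)=\frac{1}{2\pi i}\int_{(\lambda)}q^{\frac{3u}{2}}G_1(\half+u)\big(\mathcal{D}(\half+u)+\mathcal{E}(\half+u)\big)\frac{du}{u}+O(q^{-\frac14+2\epsilon}).
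\end{align}
We treat $\mathcal{D}$ in section \ref{sectiondiag} and $\mathcal{E}$ in section \ref{sectionoff}.

\section{Diagonal}\label{sectiondiag}

As in \cite{khan}, the main term comes from Bump's identity.

\begin{lemma}\label{diag} We have
\[
\frac{1}{2\pi i}\int_{(\lambda)}q^{\frac{3u}{2}}G_1(\half+u)\mathcal{D}(\half+u)\frac{du}{u}=G_1(\half)\frac{L(1,g)L(1,\tilde g)}{\zeta(2)}+O(q^{-\frac14+6\epsilon}).
\]
\end{lemma}
\begin{proof}
If $q\mid r$, then $|r^{-2s}|\le q^{-5/2}r^{-3/2}$. So by (\ref{rs}) and (\ref{bump}),
\[
\mathcal{D}(\half+u)=\frac{L(1+2u,g)L(1+u,\tilde g)}{\zeta(2+3u)}+O(q^{-\frac52})\qquad(\Re(u)=\lambda).
\]
The error term contributes $\ll q^{3\lambda/2-5/2}=q^{-1/4+6\epsilon}$. For the first term we shift the contour to $\Re(u)=-\frac16$, noting that $1/\zeta(2+3u)$ is bounded for $\Re(u)\ge-\frac16$. The only pole crossed is at $u=0$, and its residue is the main term. The shifted integral is $\ll q^{-1/4}$.
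\end{proof}

\section{Off-diagonal}\label{sectionoff}

Put
\[
\rho=\lambda+1+\epsilon=\tfrac52+5\epsilon,\qquad \beta=\kappa-\rho.
\]
The assumption $k\ge6$ ensures that $\beta>0$. We first bound $\Theta$ near a rational point.

\begin{lemma}\label{pointwise}
Let $(b,d)=1$, $d\neq0$ and $\Im\tau>0$. Then
\begin{align}
\Theta\Big(\frac bd+\tau\Big)\ll|s|^{\lambda}|d|^{\lambda}|\tau|^{-\beta}\Big(\frac{|\tau|}{\Im\tau}\Big)^{\beta+\lambda+\frac12}.
\end{align}
\end{lemma}
\begin{proof}
We may assume that $d>0$. The formula $e^{-x}=\frac1{2\pi i}\int_{(\kappa)}\Gamma(w)x^{-w}dw$ holds for $\Re(x)>0$. Taking $x=-2\pi in\tau$ gives
\[
\Theta\Big(\frac bd+\tau\Big)=\sum_{(r,q)=1}\frac{r^{-2s}}{2\pi i}\int_{(\kappa)}\Gamma(w)(-2\pi i\tau)^{-w}D_r\Big(s+w+\half-\kappa,\frac bd\Big)dw.
\]
Let $\phi=\frac\pi2-|\arg(-i\tau)|$, so that $\frac\pi2\ge\phi\ge\sin\phi=\Im\tau/|\tau|$. For $w=\sigma+iv$ with $\beta\le\sigma\le\kappa$, Stirling's formula gives
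\[
\Gamma(w)(-2\pi i\tau)^{-w}\ll|\tau|^{-\sigma}(1+|v|)^{\sigma-\frac12}e^{-\phi|v|}.
\]
Since $D_r$ is entire and $\beta>0$, we can shift each contour to $\sigma=\beta$ without crossing a pole. There the first argument of $D_r$ has real part $\lambda+1-\rho=-\epsilon$, and Lemma \ref{twist} yields
\[
\Theta\Big(\frac bd+\tau\Big)\ll|s|^{\lambda}d^{\lambda}|\tau|^{-\beta}\sum_{r\ge1}r^{-2}\int_{-\infty}^{\infty}(1+|v|)^{\beta+\lambda-\frac12}e^{-\phi|v|}\,dv.
\]
The integral is $\ll\phi^{-\beta-\lambda-1/2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{off}
We have $\mathcal{E}(s)\ll|s|^{\lambda}q^{-\rho}$.
\end{lemma}
\begin{proof}
In (\ref{edef}) we have $d\ne0$, because $(c,d)=1$ and $c\ge q>1$. From $ad-bc=1$ we get
\[
\gamma(iy)=\frac bd+\tau,\qquad \tau=\frac{iy}{d(ciy+d)},\qquad \Im\tau=\frac{y}{|ciy+d|^2}.
\]
Substitute $y=|d|t/c$ and write $T=(1+t^2)^{1/2}$. Then $|ciy+d|=|d|T$, so that
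\[
\frac{y^{\kappa}}{|ciy+d|^{k}}=\Big(\frac{t}{c|d|T^2}\Big)^{\kappa},\qquad |\tau|=\frac{t}{c|d|T},\qquad\frac{|\tau|}{\Im\tau}=T.
\]
Since $\kappa-\beta=\rho$, Lemma \ref{pointwise} gives
\[
\int_0^\infty\frac{|\Theta(\gamma(iy))|}{|ciy+d|^k}\,y^{\kappa}\,\frac{dy}{y}\ll\frac{|s|^{\lambda}|d|^{\lambda}}{(c|d|)^{\rho}}\int_0^\infty t^{\rho}\,T^{\lambda+\frac12-2\rho}\,\frac{dt}{t}\ll\frac{|s|^{\lambda}}{c^{\rho}|d|^{1+\epsilon}}.
\]
The $t$-integral converges because $\rho>\lambda+\half$. Summing over $d\ne0$ and over the positive multiples $c$ of $q$ proves the lemma.
\end{proof}

By Lemma \ref{off} and the exponential decay of $G_1$, the contribution of $\mathcal{E}$ to (\ref{split}) is
\[
\ll q^{\frac{3\lambda}{2}-\rho}=q^{-\frac14+\epsilon}.
\]
Together with Lemma \ref{diag}, this proves (\ref{goal}) and hence Theorem \ref{main}. \qed

\end{document}
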